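\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,esint,enumerate}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\W}{\mathbf W}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\loc}{_{\mathrm{loc}}}
\DeclareMathOperator{\capt}{cap}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Zero sets for quasilinear Schr\"odinger operators]{The sharp strong maximum principle for quasilinear Schr\"odinger operators with singular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
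We determine all possible zero sets of nontrivial nonnegative supersolutions of $-\div A(x,\nabla u)+Vu^{p-1}=0$, where $A$ is of $p$-Laplace type with measurable coefficients and $V\in L^q$. For $1<q\le N/p$, they are the $G_\delta$ sets of zero Bessel capacity of order $p/(p-1)$ and exponent $q(p-1)$ if this exponent exceeds $1$, and the $G_\delta$ sets of zero $\cH^{N-pq}$ measure otherwise. The theorem of Orsina and Ponce is one implication in the case of the Laplacian. We also characterize the zero sets in the presence of either type of singular first order term.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^N$ be a connected open set and let $1<p\le N$. This paper concerns the zeros of nonnegative functions $u$ such that
\begin{equation}\label{eqMain}
-\div A(x,\nabla u)+Vu^{p-1}\ge0\quad\text{in }\Omega .
\end{equation}
Here $A:\R^N\times\R^N\to\R^N$ is a Carath\'eodory function with
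\begin{equation}\label{eqGrowth}
A(x,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^p,\qquad |A(x,\xi)|\le\Lambda|\xi|^{p-1},
\end{equation}
the model being the $p$-Laplacian $\Delta_p$. A singular potential may create zeros: $u(x)=|x|$ solves $-\Delta_pu+(N-1)|x|^{-p}u^{p-1}=0$. On which sets can a nontrivial $u$ vanish when $V\in L^q$?

For $q>N/p$ there are no zeros, by the Harnack inequalities of Serrin~\cite{Se}, Stampacchia~\cite{St} and Trudinger~\cite{Tr}. For $q=1$ the zero set has zero $W^{1,p}$ capacity. This is due to Ancona~\cite{An} for linear operators (see also \cite{BP}) and to Liu and Horiuchi~\cite{LH} for $\Delta_p$. B\'enilan and Brezis~\cite{BB} asked about the intermediate exponents in the case of the Laplacian. Orsina and Ponce~\cite{OP1} proved that the zero set then has zero $W^{2,q}$ capacity, and that every compact set with this property occurs. They later located the zeros for a given potential~\cite{OP2}, and Klimsiak~\cite{Kl} did so for a large class of self-adjoint Markov generators, to which he also extended the capacity estimate. These three papers depend on linearity, through duality, Green functions or the Feynman--Kac formula.

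We answer the question for every $p$ and $q$, and for sets which need not be compact. Throughout the paper,
\[
1\le q\le\frac Np,\qquad p'=\frac p{p-1},\qquad s=q(p-1),\qquad d=N-pq,\qquad\gamma=\frac{N-p}{p-1}.
\]
A \emph{supersolution} is a nonnegative $u\in W^{1,p}\loc(\Omega)$ such that $Vu^{p-1}\in L^1\loc(\Omega)$ and \eqref{eqMain} holds in the sense of distributions. Its \emph{zero set} is
\[
Z(u)=\Big\{x\in\Omega:\liminf_{r\to0}\fint_{B(x;r)}u=0\Big\}.
\]
This is a $G_\delta$ set, because each average is continuous in $x$. Let $\capt_{\alpha,t}$ denote the Bessel capacity of order $\alpha$ and exponent $t>1$. For integer $\alpha$ it has the same null sets as the $W^{\alpha,t}$ capacity. We call a set $E$ \emph{$(p,q)$-negligible} if
\[
\begin{cases}
\capt_{1,p}(E)=0&\text{when }q=1,\\
\cH^{N-pq}(E)=0&\text{when }q>1\text{ and }q(p-1)\le1,\\
\capt_{p',\,q(p-1)}(E)=0&\text{when }q>1\text{ and }q(p-1)>1.
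\end{cases}
\]

\begin{theorem}\label{thmSMP}
Assume \eqref{eqGrowth} and let $V\in L^q\loc(\Omega)$. If $u$ is a supersolution of \eqref{eqMain}, then either $u=0$ almost everywhere or $Z(u)$ is $(p,q)$-negligible.
\end{theorem}

This conclusion is optimal for each individual operator satisfying the usual conditions
\begin{equation}\label{eqMonotone}
(A(x,\xi)-A(x,\xi'))\cdot(\xi-\xi')>0,\qquad A(x,t\xi)=|t|^{p-2}tA(x,\xi)
\end{equation}
for $\xi\ne\xi'$ and $t\ne0$.

\begin{theorem}\label{thmConverse}
Assume \eqref{eqGrowth} and \eqref{eqMonotone}, and let $\Omega$ be bounded. For every $(p,q)$-negligible $G_\delta$ set $Z\subset\Omega$ there exists a nonnegative $V\in L^q(\Omega)$ such that
\[
-\div A(x,\nabla u)+Vu^{p-1}=0\quad\text{in }\Omega
\]
has a bounded nontrivial nonnegative solution, and every nontrivial nonnegative solution satisfies $Z(u)=Z$.
\end{theorem}

For the Laplacian, Theorem~\ref{thmSMP} gives \cite[Theorem~1]{OP1}. That result allows $u\in L^1$, but then $\min\{u,1\}$ is a supersolution in our sense with potential $V^+$; see \cite[Section~2]{OP1}. Already in this case Theorem~\ref{thmConverse} reaches sets that the construction in \cite{OP1} does not, such as dense ones. It is a counterpart of the theorems of Choquet~\cite{Ch} and Kilpel\"ainen~\cite{Ki} on infinity sets of superharmonic functions.

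Scaling suggests a capacity $\capt_{\alpha,t}$ with $\alpha t=pq$, but it does not determine $t$, and different values of $t$ give different null sets \cite[Section~5.5]{AH}. For $q>1$, the natural guess $\capt_{p,q}$ is correct only if $p=2$. The Hausdorff regime has no analogue for $-\Delta+V$. For instance, if $N=4$, both $(p,q)=(2,\frac32)$ and $(p,q)=(\frac32,2)$ give $d=1$. A segment is a zero set in the first case, whereas every zero set has zero length in the second.

The operators of Serrin, Stampacchia and Trudinger also contain first order terms. We therefore consider
\begin{equation}\label{eqGeneral}
-\div\cA(x,u,\nabla u)+c|\nabla u|^{p-1}+Vu^{p-1}\ge0\quad\text{in }\Omega,
\end{equation}
where $b,c,V$ are nonnegative functions and the Carath\'eodory function $\cA$ satisfies, for $t\ge0$,
\begin{equation}\label{eqStructure}
\cA(x,t,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^p-(b(x)t)^p,\qquad
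|\cA(x,t,\xi)|\le\Lambda(|\xi|+b(x)t)^{p-1}.
\end{equation}
Supersolutions are defined as before, with the additional requirement $bu\in L^p\loc(\Omega)$.

The drift $c$ has its own class of exceptional sets. If $q>1$ and $d>0$, we call $E$ \emph{$(p,q)$-sparse} when there are countably many points $x_i\in\R^N$ and weights $\rho_i>0$ with $\sum_i\rho_i^d<\infty$ such that, for every $x\in E$,
\begin{equation}\label{eqSparse}
\sum_{j=0}^\infty\big(2^j\varrho_j(x)\big)^\gamma=\infty,
\qquad\text{where }\varrho_j(x)=\sup\{\rho_i:|x-x_i|<2^{-j}\}
\end{equation}
and $\sup\emptyset=0$. If $q>1$ and $d=0$, only the empty set is called sparse. If $q=1$, sparse means $\capt_{1,p}(E)=0$.

\begin{theorem}\label{thmGeneral}
Assume \eqref{eqStructure}, with $b,c\in L^{pq}\loc(\Omega)$ and $V\in L^q\loc(\Omega)$, and let $u$ be a nontrivial supersolution of \eqref{eqGeneral}. Then:
\begin{enumerate}[\rm(i)]
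\item $\capt_{1,pq}(Z(u))=0$;
\item if $b=0$, then $Z(u)$ is $(p,q)$-negligible;
\item if $b=V=0$, then $Z(u)$ is $(p,q)$-sparse.
\end{enumerate}
Conversely, if $\Omega$ is bounded, every $G_\delta$ subset of $\Omega$ with one of these three properties is the zero set of a bounded nontrivial supersolution of some inequality of the corresponding type.
\end{theorem}

When $q>1$ and $d<\gamma$, the sparse sets are simply the $\cH^d$-null sets. This covers all $p\le2$, and it fails when $d>\gamma$; see Proposition~\ref{propSparse}. Thus for $p=2$ and $q>1$ the coefficients $b$, $V$ and $c$ are governed respectively by the $W^{1,2q}$ capacity, the $W^{2,q}$ capacity and the measure $\cH^{N-2q}$.

In Section~\ref{secCriterion} we apply the iteration of Kilpel\"ainen and Mal\'y~\cite{KM2} to $-\log u$, and find a series which diverges at every zero of $u$. The set where this happens is estimated in Sections~\ref{secWolff} and~\ref{secDrift}, and the direct statements follow in Section~\ref{secProof}. The converses are proved in Sections~\ref{secPotential} and~\ref{secFirstOrder}. There we superpose coefficients of small norm, each of which lowers $u$ by a definite factor near $Z$ without creating a zero by itself.

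We write $B_j(x)=B(x;2^{-j})$, and $tB$ for the concentric dilate of an open ball $B$. The uncentered maximal operator is denoted by $\cM$.

\section{A pointwise criterion for positivity}\label{secCriterion}

In this section $u$ is a nontrivial supersolution of \eqref{eqGeneral}, with $b,c\in L^p\loc(\Omega)$ and $V\in L^1\loc(\Omega)$. Constants depend only on $N$, $p$ and $\Lambda$.

Let $\epsilon_0>0$ be the constant of Lemma~\ref{lemStep} below. A \emph{splitting} of $c$ on a ball $B\Subset\Omega$ of radius $r$ is a decomposition $c=c_1+c_2$ into nonnegative functions such that
\begin{equation}\label{eqLorentz}
\int_0^\infty|\{c_1>y\}\cap B|^{1/N}\dif y\le\epsilon_0,
\end{equation}
with $c_1=0$ if $p=N$. Given a splitting, we set
\[
\omega(B)=\Big(r^p\fint_B(V+b^p+c_2^p)\Big)^{\frac1{p-1}}+\Big(r^p\fint_Bb^p\Big)^{\frac1p}.
\]
The choice $c_1=0$ is always allowed, and other choices are needed only for Theorem~\ref{thmGeneral}(iii).

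\begin{proposition}\label{propCriterion}
Let $x\in\Omega$. If there are splittings of $c$ on the balls $B_j(x)$, $j\ge j_0$, such that $\sum_{j\ge j_0}\omega(B_j(x))<\infty$, then $x\notin Z(u)$.
\end{proposition}

For $-\Delta+V$ this is the known fact that $u$ does not vanish where the Newtonian potential of $V$ is finite \cite{Kl,OP2}. Upper estimates of this type with lower order terms are due to Mal\'y~\cite{Ma}. We give a complete proof, since we need the part $c_1$ of the drift to be absent from $\omega$. The first ingredient is the classical logarithmic estimate, as in \cite{BP,Tr}.

\begin{lemma}\label{lemLog}
We have $u>0$ almost everywhere and $v=-\log u\in W^{1,p}\loc(\Omega)$. The field $X=-u^{1-p}\cA(x,u,\nabla u)$ satisfies
\begin{equation}\label{eqX}
X\cdot\nabla v\ge\Lambda^{-1}|\nabla v|^p-b^p,\qquad|X|\le\Lambda(|\nabla v|+b)^{p-1},
\end{equation}
and, for every bounded nonnegative $\varphi\in W^{1,p}(\Omega)$ with compact support,
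\begin{equation}\label{eqLog}
\int X\cdot\nabla\varphi+\frac{p-1}\Lambda\int|\nabla v|^p\varphi
\le\int\big(c|\nabla v|^{p-1}+V+(p-1)b^p\big)\varphi .
\end{equation}
\end{lemma}

\begin{proof}
For $0<\epsilon<1$, let $v_\epsilon=-\log(u+\epsilon)$ and $X_\epsilon=-(u+\epsilon)^{1-p}\cA(x,u,\nabla u)$. These satisfy \eqref{eqX}. By mollification, $\varphi(u+\epsilon)^{1-p}$ is an admissible test function in \eqref{eqGeneral}, and it gives \eqref{eqLog} for $v_\epsilon$ and $X_\epsilon$. Taking $\varphi=\eta^p$ with a cutoff function $\eta$ and using Young's inequality, we see that $\nabla v_\epsilon$ is bounded in $L^p\loc(\Omega)$.

Let $B\Subset\Omega$ be a ball in which $u$ is nontrivial. The functions $v_\epsilon$ are uniformly bounded on a fixed subset of $B$ of positive measure, so they are bounded in $W^{1,p}(B)$ by the Poincar\'e inequality. Hence $u>0$ almost everywhere in $B$ and $v\in W^{1,p}(B)$. By connectedness this holds for every ball $B\Subset\Omega$. Since $|\nabla v_\epsilon|\le|\nabla v|$, dominated convergence gives \eqref{eqLog}.
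\end{proof}

Let $\nu=N/(N-p)$ if $p<N$, and $\nu=3$ if $p=N$. Then $W^{1,p}\loc\subset L^{p\nu}\loc$ and $\nu>N/(N-1)$. Fix $\tau\in(1,p)$ so close to $1$ that
\[
\sigma:=(p-\tau)\nu\ge(p-1)\max\Big\{\tau,\frac N{N-1}\Big\}.
\]

\begin{lemma}\label{lemStep}
There exist $\kappa,\epsilon_0\in(0,1)$ and $K\ge1$ with the following property. Consider a splitting of $c$ on $B\Subset\Omega$, numbers $l\in\R$ and $\delta>K\omega(B)$, and $w=(v-l)^+/\delta$. If
\[
\fint_Bw^\sigma\le\kappa\quad\text{and}\quad|\{w>0\}\cap B|\le2^N\kappa|B|,
\]
then $\fint_{\frac12B}w^\sigma\le2^{-\sigma}\kappa$.
\end{lemma}

\begin{proof}
By scaling, $B$ is the unit ball. The constants $C$ below do not depend on $\kappa$, $K$ or $\epsilon_0$, and the last two will be chosen in terms of $\kappa$. The assumptions give
\begin{equation}\label{eqMoment}
\int_{\{w>0\}\cap B}(1+w)^\sigma\le C\kappa .
\end{equation}
Set $Y=\delta^{1-p}X$ and $\beta=b/\delta$. On $\{w>0\}$, the inequalities \eqref{eqX} hold for $(Y,w,\beta)$ in place of $(X,v,b)$. For $K$ large,
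\[
\int_B\big(\delta^{1-p}(V+b^p+c_2^p)+\beta^p+\beta^{p-1}\big)\le\kappa .
\]
Fix $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ in $\frac12B$, and let
\[
I=\int\frac{\eta^p|\nabla w|^p}{(1+w)^\tau},\qquad
L=\int\eta^{p-1}|\nabla w|^{p-1},\qquad
J=\int c_1\eta^p|\nabla w|^{p-1}.
\]
These quantities are finite. Suppose that $\theta\in W^{1,p}(B)$ takes values in $[0,1]$ and vanishes on $\{w=0\}$. We use $\varphi=\eta^p\theta$ in \eqref{eqLog}, together with $c_2|\nabla v|^{p-1}\le\frac{p-1}\Lambda|\nabla v|^p+Cc_2^p$, to get
\begin{equation}\label{eqTest}
\int\eta^p\,Y\cdot\nabla\theta\le C(L+\kappa)+J .
\end{equation}
The choice $\theta=1-(1+w)^{1-\tau}$ gives $I\le C(L+\kappa+J)$. By H\"older's inequality and \eqref{eqMoment}, $L\le CI^{1/p'}\kappa^{1/p}$. Therefore
\begin{equation}\label{eqEnergy}
I+L\le C(\kappa+J).
\end{equation}

We claim that $J\le\kappa$ if $\epsilon_0$ is small. We may assume $p<N$, and we use the truncation argument of \cite{B6}. Let $\zeta=\eta^{p'}w$ and $t\ge1$, and take $\theta=\min\{\zeta,t\}/t$. Where $\zeta<t$ we have
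\[
\big|\eta^p\nabla\theta-t^{-1}\eta^{pp'}\nabla w\big|\le C\eta^{p-1}\chi_{\{w>0\}},
\qquad(\eta^{p'-1}w)^p\le tw^{p-1}.
\]
The first inequality and \eqref{eqTest} give $\int_{\{\zeta<t\}}\eta^{pp'}|\nabla w|^p\le Ct(L+\kappa+J)$. With the second one, \eqref{eqMoment} and \eqref{eqEnergy}, we obtain
\[
\int|\nabla\min\{\zeta,t\}|^p\le tM,\qquad\text{where }M=C(1+J)\ge1 .
\]
By the Sobolev and Chebyshev inequalities,
\[
|\{|\nabla\zeta|^{p-1}>y\}|\le C(t^{1-p}M)^\nu+tMy^{-p'}.
\]
For $y\ge M$, take $t=M^{1/(p-1)}(y/M)^{\gamma/(N-1)}\ge1$. The right-hand side becomes $C(M/y)^{N/(N-1)}$, and this bound is trivial for $y<M$. Hence $\int_E|\nabla\zeta|^{p-1}\le CM|E|^{1/N}$ for every measurable $E\subset B$. We also have $\int_Ew^{p-1}\le C|E|^{1/N}$, by H\"older's inequality and \eqref{eqMoment}. Since
\[
\eta^p|\nabla w|^{p-1}\le C\big(|\nabla\zeta|^{p-1}+w^{p-1}\big),
\]
integration over the level sets of $c_1$ and \eqref{eqLorentz} yield $J\le C\epsilon_0(1+J)$. This proves the claim.

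Now $I\le C\kappa$. For $\psi=(1+w)^{1-\tau/p}-1$ it follows from \eqref{eqMoment} that $\int|\nabla(\eta\psi)|^p\le C\kappa$, whence $\int_{\frac12B}\psi^{p\nu}\le C\kappa^\nu$. For every $a>0$ we have $w^\sigma\le a\chi_{\{w>0\}}+C_a\psi^{p\nu}$. Thus
\[
\fint_{\frac12B}w^\sigma\le4^Na\kappa+CC_a\kappa^\nu .
\]
It suffices to take $a=4^{-N}2^{-\sigma-1}$ and then $\kappa$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propCriterion}]
Write $B_j=B_j(x)$. Starting from $l_{j_0}=0$, define
\[
\delta_j=\Big(\frac1\kappa\fint_{B_j}\big((v-l_j)^+\big)^\sigma\Big)^{1/\sigma},\qquad l_{j+1}=l_j+\delta_j .
\]
Then $|\{v>l_{j+1}\}\cap B_j|\le\kappa|B_j|$. For $j>j_0$, Lemma~\ref{lemStep} thus applies in $B_j$ with $l=l_j$ and any $\delta>\delta_j+K\omega(B_j)$. It gives
\[
\delta_{j+1}\le\tfrac12\big(\delta_j+K\omega(B_j)\big).
\]
Hence $l_j$ increases to a finite limit $l$. Consequently $\fint_{B_j}u\ge(1-\kappa)e^{-l}$ for every $j\ge j_0$, and $x\notin Z(u)$.
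\end{proof}

\section{Wolff potentials of $L^q$ functions}\label{secWolff}

For a nonnegative $f\in L^1\loc(\R^N)$, consider the Wolff potential
\[
\W f(x)=\sum_{j=0}^\infty\Big(2^{-jp}\fint_{B_j(x)}f\Big)^{\frac1{p-1}}.
\]

\begin{proposition}\label{propWolff}
If $q>1$ and $f\in L^q(\R^N)$ is nonnegative, then $\{\W f=\infty\}$ is $(p,q)$-negligible.
\end{proposition}

We use two standard facts. Let $0<\alpha<N$ and $t>1$, and let $G_\alpha$ be the Bessel kernel. Then $\capt_{\alpha,t}(E)=0$ if and only if $G_\alpha*g=\infty$ on $E$ for some nonnegative $g\in L^t(\R^N)$ \cite[Section~2.3]{AH}. The kernel is comparable to $|x|^{\alpha-N}$ near the origin and decays exponentially, so the last condition reads
\begin{equation}\label{eqBessel}
\sum_{j=0}^\infty2^{-j\alpha}\fint_{B_j(x)}g=\infty\quad\text{for every }x\in E.
\end{equation}
Next, by Frostman's lemma \cite[Chapter~8]{Mat}, a Borel set of positive $\cH^d$ measure carries a nonzero finite measure $\mu$ with
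\begin{equation}\label{eqFrostman}
\mu(B(x;r))\le r^d\quad\text{for all }x\text{ and }r.
\end{equation}
When $d=0$ one takes a Dirac mass. The passage from capacity to Hausdorff measure at $s=1$ parallels the behavior of potentials of functions in the Hardy space \cite{Ad}.

\begin{proof}[Proof of Proposition~\ref{propWolff}]
Suppose that $s>1$. By the maximal theorem, $g=(\cM f)^{1/(p-1)}\in L^s(\R^N)$. Since $\fint_Bf\le\cM f$ at every point of a ball $B$,
\[
\W f(x)\le\sum_j2^{-jp'}\fint_{B_j(x)}g .
\]
We conclude by \eqref{eqBessel}, noting that $p'<p's=pq\le N$.

Suppose that $s\le1$. For $k\ge0$, let $O_k=\{\cM f>2^k\}$ and let $R_k(x)$ be the distance from $x$ to $\R^N\setminus O_k$. If $2^k<\fint_{B_j(x)}f\le2^{k+1}$, then $B_j(x)\subset O_k$, so $2^{-j}\le R_k(x)$. Grouping the terms of $\W f$ according to $k$, we get
\[
\W f\le C+C\sum_k(2^kR_k^p)^{\frac1{p-1}},\qquad\text{hence}\qquad
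(\W f)^s\le C+C\sum_k2^{kq}R_k^{pq}.
\]
Let $\mu$ be a finite measure satisfying \eqref{eqFrostman}. On a Whitney cube $Q$ of $O_k$, the function $R_k$ is comparable to the side of $Q$. Since $pq+d=N$, we have $\int_QR_k^{pq}\dif\mu\le C|Q|$. Therefore
\[
\int(\W f)^s\dif\mu\le C\mu(\R^N)+C\sum_k2^{kq}|O_k|\le C\mu(\R^N)+C\int f^q<\infty .
\]
No such measure charges the Borel set $\{\W f=\infty\}$, which is thus $\cH^d$-null.
\end{proof}

\section{Drift terms and sparse sets}\label{secDrift}

In this section $q>1$, so that $p<N$ and $d<N-p$. Multiplying all the weights by a small constant does not affect \eqref{eqSparse}. Hence a countable union of sparse sets is sparse.

\begin{proposition}\label{propDrift}
Let $b=V=0$ and $c\in L^{pq}(\R^N)$. One can choose a splitting of $c$ on every ball so that $\{x:\sum_j\omega(B_j(x))=\infty\}$ is $(p,q)$-sparse.
\end{proposition}

\begin{proof}
Let $\lambda$ range over $2^{\Z}$ and set $n_\lambda(E)=\lambda^N|\{c>\lambda\}\cap E|$. Then
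\begin{equation}\label{eqLevels}
\sum_\lambda\lambda^{-d}n_\lambda(\R^N)\le C\int c^{pq}<\infty .
\end{equation}
If $d>0$, fix $0<d_1<d<d_2<N-p$. If $d=0$, take $d_1=d_2=\gamma/m$, where $m$ is so large that $\gamma/m<N-p$ and $N(m-1)>\gamma$. Let $H(t)=\max\{t^{d_1},t^{d_2}\}$. For a ball $B$ of radius $r$, let $\rho=\rho(B)\ge0$ be the least number such that
\[
n_\lambda(B)\le H(\lambda\rho)\quad\text{for every }\lambda .
\]
It is finite because $n_\lambda(B)\le\min\{\lambda^N|B|,C\lambda^d\}$.

If $\rho=0$, then $c=0$ in $B$. Otherwise choose $\lambda_0\in2^{\Z}$ with $a/2<\lambda_0\rho\le a$, where $a\le1$ is a small constant, and let $c_1=c\chi_{\{c\le\lambda_0\}}$. The integral in \eqref{eqLorentz} is at most
\[
\sum_{\lambda<\lambda_0}n_\lambda(B)^{1/N}\le Ca^{d_1/N}\le\epsilon_0
\]
for a suitable $a$. Moreover,
\[
\int_Bc_2^p\le2^p\sum_{\lambda\ge\lambda_0}\lambda^{p-N}H(\lambda\rho)\le C\rho^{N-p}.
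\]
We have thus found a splitting with
\begin{equation}\label{eqOmega}
\omega(B)\le C\big(\rho(B)/r\big)^\gamma .
\end{equation}

If $d=0$, then
\[
\big(\rho(B)/r\big)^\gamma=\sup_\lambda\,(\lambda r)^{-\gamma}n_\lambda(B)^m
\le C\sum_\lambda n_\lambda(\R^N)(\lambda r)^{-\gamma}\min\{1,\lambda r\}^{N(m-1)}.
\]
By \eqref{eqLevels}, this is summable over dyadic $r$. The set in the statement is then empty.

Let $d>0$. For each $\lambda$ and each $k\in\Z$, consider the family of balls with $n_\lambda(B)>H(2^k)$. Their radii are bounded away from zero. Select balls from this family one at a time, each disjoint from the previous ones and of radius less than twice the infimum of the radii still available. The process stops after at most $n_\lambda(\R^N)/H(2^k)$ steps. Every ball $B$ of the family meets a selected ball of less than twice its radius, so $3B$ contains a selected center. Give these centers the weight $2^k/\lambda$. Collecting them over all $\lambda$ and $k$, we obtain points $x_i$ and weights $\rho_i$ with
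\[
\sum_i\rho_i^d\le\sum_\lambda\lambda^{-d}n_\lambda(\R^N)\sum_{k\in\Z}\frac{2^{kd}}{H(2^k)}<\infty .
\]
If $\rho(B)>0$, there is $\lambda$ with $n_\lambda(B)>H(\lambda\rho(B)/2)$. Choosing $k$ with $\lambda\rho(B)/4<2^k\le\lambda\rho(B)/2$, we find in $3B$ a point $x_i$ of weight at least $\rho(B)/4$. Hence $\rho(B_j(x))\le4\varrho_{j-2}(x)$ for $j\ge2$, and \eqref{eqOmega} completes the proof.
\end{proof}

\begin{proposition}\label{propSparse}
Every $\cH^d$-null set is $(p,q)$-sparse. The converse holds if $d<\gamma$. If $d>\gamma$, there are compact $(p,q)$-sparse sets of positive $\cH^d$ measure.
\end{proposition}

\begin{proof}
We may assume $d>0$. If $\cH^d(E)=0$, there are balls $B(x_i;\rho_i)$ with $\sum\rho_i^d<\infty$ which cover each point of $E$ infinitely often. Infinitely many terms in \eqref{eqSparse} are then at least $2^{-\gamma}$.

If $d<\gamma$ and $\mu$ satisfies \eqref{eqFrostman}, then
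\[
\int\sum_j\min\{1,2^j\varrho_j\}^\gamma\dif\mu
\le\sum_i\sum_j2^{-jd}\min\{1,2^j\rho_i\}^\gamma\le C\sum_i\rho_i^d .
\]
By Frostman's lemma, the Borel set where \eqref{eqSparse} holds is $\cH^d$-null.

If $d>\gamma$, take a self-similar Cantor set of positive $\cH^d$ measure which, for each $j\ge1$, is covered by $C2^{jd}$ balls of radius $2^{-j}$. Give their centers the weight $2^{-j}j^{-1/\gamma}$. Then $\sum\rho_i^d\le C\sum j^{-d/\gamma}<\infty$, while the series in \eqref{eqSparse} dominates $\sum1/j$.
\end{proof}

We do not decide whether the two classes coincide when $d=\gamma$. Theorem~\ref{thmGeneral} holds in that case as well.

\section{Proofs of Theorem~\ref{thmSMP} and of the direct part of Theorem~\ref{thmGeneral}}\label{secProof}

After replacing $V$ by $V^+$, Theorem~\ref{thmSMP} is a special case of Theorem~\ref{thmGeneral}(ii). Let $u$ be a nontrivial supersolution of \eqref{eqGeneral}.

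Assume that $q=1$. By Lemma~\ref{lemLog}, $v=-\log u\in W^{1,p}\loc(\Omega)$. Its averages therefore have a finite limit outside a set of zero $W^{1,p}$ capacity \cite[Section~6.2]{AH}. By Jensen's inequality, $Z(u)$ is contained in that set. This proves all three assertions.

Assume that $q>1$. By Lemma~\ref{lemLog}, $u$ is nontrivial in every ball. The three classes of sets are stable under countable unions, so we may work in a ball compactly contained in $\Omega$ and extend the coefficients by zero. Then $F=V+b^p+c^p\in L^q(\R^N)$.

For (i) and (ii), take $c_1=0$. Let $g=(\cM F)^{1/p}\in L^{pq}(\R^N)$ and $a_j=2^{-j}\fint_{B_j(x)}g$. Then $\omega(B_j(x))\le a_j^{p'}+a_j$. Proposition~\ref{propCriterion} shows that $\sum a_j=\infty$ at every $x\in Z(u)$, and (i) follows from \eqref{eqBessel}. If $b=0$, the same proposition gives $Z(u)\subset\{\W F=\infty\}$, and (ii) follows from Proposition~\ref{propWolff}. Finally, (iii) follows from Propositions~\ref{propCriterion} and~\ref{propDrift}.
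\qed

\section{Prescribing the zero set with a potential}\label{secPotential}

We now assume \eqref{eqGrowth} and \eqref{eqMonotone}, and write $\cL u=\div A(x,\nabla u)$. A \emph{barrier} in a ball $B$ is a pair $(h,f)$ such that
\[
h\in W_0^{1,p}(B),\qquad0\le h\le1,\qquad-\cL h=f\quad\text{in }B,
\]
where $f\in L^1(\R^N)$ is nonnegative and vanishes outside $\frac34B$. The main step is the following.

\begin{proposition}\label{propBarrier}
Let $E\subset\frac12B$ be $(p,q)$-negligible and let $\epsilon>0$. There is a barrier $(h,f)$ in $B$ such that $\|f\|_{L^q}\le\epsilon$ and $h\ge\frac14$ almost everywhere in an open set containing $E$.
\end{proposition}

We rely on two known estimates, whose constants depend only on $N$, $p$ and $\Lambda$. First, if $z\in W^{1,p}(D)$ is nonnegative and $\cL z\ge0$ in a ball $D$, then \cite[Chapter~3]{HKM}
\begin{equation}\label{eqSup}
\esssup_{\frac12D}z^{p-1}\le C\fint_Dz^{p-1}.
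\end{equation}
Second, let $w$ be nonnegative and $A$-superharmonic in $B(x;3r)$, for instance the lower semicontinuous representative of a nonnegative weak solution of $-\cL w\ge0$, and let $\mu=-\cL w$. By \cite[Theorem~1.6]{KM2},
\begin{equation}\label{eqKM}
C^{-1}\W^r\mu(x)\le w(x)\le C\inf_{B(x;r)}w+C\W^{2r}\mu(x),
\end{equation}
where $\W^r\mu(x)=\int_0^r\big(t^{p-N}\mu(B(x;t))\big)^{1/(p-1)}\frac{\dif t}t$. The lower bound shows that every barrier satisfies
\begin{equation}\label{eqFinite}
\W f(x)<\infty\quad\text{for every }x\in\R^N .
\end{equation}
The absence of an exceptional set in \eqref{eqFinite} is what will prevent unwanted zeros.

\begin{lemma}\label{lemComparison}
Let $U\in L^1(B)$ be nonnegative.
\begin{enumerate}[\rm(a)]
\item There is $z\in1+W_0^{1,p}(B)$ with $0\le z\le1$ and $-\cL z+Uz^{p-1}=0$. If $U$ vanishes outside $\frac34B$, then $(1-z,Uz^{p-1})$ is a barrier.
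\item Let $(h,f)$ be a barrier with $f\le U$. If $u\in W^{1,p}(B)$ satisfies $0\le u\le m$ and $-\cL u+Uu^{p-1}=0$, then $u\le m(1-h/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $y\mapsto-\cL y+U|1+y|^{p-2}(1+y)$ is continuous, monotone and coercive from the reflexive space $W_0^{1,p}(B)\cap L^p(B;U\dif x)$ to its dual. By the Minty--Browder theorem it has a zero $y$. Set $z=1+y$. Testing with $z^-$ and $(z-1)^+$ gives $0\le z\le1$.

(b) The function $y=m(1-h/2)$ satisfies $\cL y=(m/2)^{p-1}f\le Uy^{p-1}$. Subtract this inequality from the equation for $u$ and test with the bounded function $(u-y)^+\in W_0^{1,p}(B)$. Strict monotonicity gives $(u-y)^+=0$.
\end{proof}

The case $q=1$ requires an additional construction.

\begin{lemma}\label{lemPolar}
Let $E\subset\frac12B$ satisfy $\capt_{1,p}(E)=0$, and let $\epsilon>0$. There are open sets $O_n\subset\frac12B$ covering $E$ and barriers $(h_n,f_n)$ in $B$ such that each $f_n$ is bounded, $h_n\ge\frac12$ almost everywhere in $O_n$, and $\sum_n\int f_n\le\epsilon$.
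\end{lemma}

\begin{proof}
Take a nonnegative $g\in L^p(\R^N)$ with $G_1*g=\infty$ on $E$. Enlarging $g$, we may assume that it is lower semicontinuous, hence an increasing limit of nonnegative functions in $C_c(\R^N)$. Taking differences along a subsequence, we write $g=\sum_{n\ge1}g_n$ with $0\le g_n\in C_c(\R^N)$ and $\sum2^n\|g_n\|_{L^p}<\infty$. Multiplying $g$ by a constant makes this sum as small as we wish.

The functions $\zeta_n=2^nG_1*g_n$ are continuous, and $\|\zeta_n\|_{W^{1,p}}\le C2^n\|g_n\|_{L^p}$ by Calder\'on's theorem \cite[Theorem~1.2.3]{AH}. Set
\[
O_n=\{\zeta_n>2\}\cap\tfrac12B\ \Subset\ O_n'=\{\zeta_n>1\}\cap\tfrac34B .
\]
The sets $O_n$ cover $E$, because $\sum2^{-n}\zeta_n=\infty$ there. Multiplying $\min\{\zeta_n,1\}$ by a fixed cutoff function, we get bounded $\psi_n\in W_0^{1,p}(B)$ with $\psi_n=1$ in $O_n'$ and $\sum\|\nabla\psi_n\|_{L^p}^p$ arbitrarily small.

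Let $(h,f)$ be the barrier given by Lemma~\ref{lemComparison}(a) for $U=t\chi_{O_n'}$. Testing with $h$ and $\psi_n$, we have
\[
\Lambda^{-1}\|\nabla h\|_{L^p}^p\le\int f=\int f\psi_n\le\Lambda\|\nabla h\|_{L^p}^{p-1}\|\nabla\psi_n\|_{L^p}.
\]
Hence
\[
t\int_{O_n'}(1-h)^{p-1}=\int f\le C\|\nabla\psi_n\|_{L^p}^p,
\]
with $C$ independent of $t$. By \eqref{eqSup}, we have $1-h\le\frac12$ in $O_n$ for $t$ large. This choice defines $(h_n,f_n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propBarrier}]
We choose $U\ge0$ vanishing outside $\frac34B$ with $\|U\|_{L^q}\le\epsilon$, and take the barrier $(h,f)=(1-z,Uz^{p-1})$ of Lemma~\ref{lemComparison}(a). Since $f\le U$, we only have to ensure that $z\le\frac34$ near $E$.

If $q=1$, let $U=\sum f_n$, with $f_n$ from Lemma~\ref{lemPolar}. Lemma~\ref{lemComparison}(b) gives $z\le1-h_n/2\le\frac34$ in $O_n$.

If $q>1$, we first find a nonnegative $U\in L^q(\R^N)$ with
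\begin{equation}\label{eqSpread}
\sum_j\Big(2^{-jp}\inf_{B_j(x)}U\Big)^{\frac1{p-1}}=\infty\quad\text{for every }x\in E .
\end{equation}
When $s>1$, take $g\in L^s$ satisfying \eqref{eqBessel} with $\alpha=p'$, and let $U=(\cM g)^{p-1}$. When $s\le1$ and $d>0$, cover each point of $E$ infinitely often by balls $B(x_i;\rho_i)$ with $\sum\rho_i^d<\infty$, and let $U=\sup_i\rho_i^{-p}\chi_{B(x_i;2\rho_i)}$. Then $\int U^q\le C\sum\rho_i^d$, and infinitely many terms in \eqref{eqSpread} are at least $2^{-p'}$. When $s\le1$ and $d=0$, the set $E$ is empty.

Property \eqref{eqSpread} is preserved when we multiply $U$ by a small multiple of $\chi_{\frac34B}$, so we can meet the requirements on $U$. Comparing \eqref{eqSpread} with \eqref{eqFinite} for $f=Uz^{p-1}$, we find
\[
\liminf_{j\to\infty}\fint_{B_j(x)}z^{p-1}=0\quad\text{for every }x\in E.
\]
By \eqref{eqSup}, $z\le\frac34$ almost everywhere near $x$.
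\end{proof}

The following covering is used in all three converse statements. Write the $G_\delta$ set $Z$ as the intersection of nonincreasing open sets $\Omega_k\subset\Omega$, $k\ge1$. For each $k$, choose a family of balls $(B_{k,i})_{i\ge1}$ of radius at most $1/k$, locally finite in $\Omega_k$, such that $2B_{k,i}\subset\Omega_k$ and the balls $\frac12B_{k,i}$ cover $\Omega_k$. Let $E_{k,i}=Z\cap\frac12B_{k,i}$. Suppose that the functions $\phi_{k,i}\ge0$ satisfy
\begin{equation}\label{eqSmall}
\phi_{k,i}=0\ \text{outside }B_{k,i},\qquad\int\phi_{k,i}\le2^{-k-i-1}|B_{k,i}|.
\end{equation}
If $x\notin\Omega_k$, a ball centered at $x$ which meets $B_{k,i}$ is larger than $B_{k,i}$. Therefore
\begin{equation}\label{eqTail}
\fint_{B(x;r)}\sum_{k\ge m}\sum_i\phi_{k,i}\le\frac12\quad\text{for every }x\notin\Omega_m\text{ and }r>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmConverse}]
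Apply Proposition~\ref{propBarrier} to $E_{k,i}$ in $B_{k,i}$. We obtain barriers $(h_{k,i},f_{k,i})$ such that $\|f_{k,i}\|_{L^q}\le2^{-k-i}$ and the $f_{k,i}$ satisfy \eqref{eqSmall}. Set $V=\sum f_{k,i}\in L^q(\R^N)$.

Lemma~\ref{lemComparison}(a), applied in a ball containing $\Omega$, gives a bounded solution which is nontrivial in that ball. It is positive almost everywhere by Lemma~\ref{lemLog}, so it is nontrivial in $\Omega$.

Now let $u$ be any nontrivial nonnegative solution in $\Omega$. It is locally bounded by \eqref{eqSup}. For $x\in Z$, set $\ell=\lim_{r\to0}\esssup_{B(x;r)}u$. For each $k$, the point $x$ belongs to some $E_{k,i}$, and Lemma~\ref{lemComparison}(b) in $B_{k,i}$ gives
\[
\ell\le\tfrac78\esssup_{B_{k,i}}u .
\]
Letting $k\to\infty$, we get $\ell\le\frac78\ell$. Thus $\ell=0$ and $x\in Z(u)$.

For $x\in\Omega\setminus Z$, let $m$ be the first index with $x\notin\Omega_m$. Near $x$, only finitely many $f_{k,i}$ with $k<m$ are nonzero, and each of them satisfies \eqref{eqFinite}. The sum of the terms with $k\ge m$ has bounded averages at $x$, by \eqref{eqTail}. Hence $\W V(x)<\infty$, and $x\notin Z(u)$ by Proposition~\ref{propCriterion}.
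\end{proof}

\section{Prescribing the zero set with first order terms}\label{secFirstOrder}

Theorem~\ref{thmConverse} contains the converse of Theorem~\ref{thmGeneral}(ii). For the other two cases we keep the notation $\Omega_k$, $B_{k,i}$ and $E_{k,i}$.

\begin{proof}[Proof of the converse of Theorem~\ref{thmGeneral}\,{\rm(i)}]
Let $\capt_{1,pq}(Z)=0$, and take a nonnegative $g\in L^{pq}$ with $G_1*g=\infty$ on $Z$. Multiplying $\min\{\epsilon G_1*g,1\}$ by a cutoff function, with $\epsilon$ small, we obtain functions $0\le\phi_{k,i}\le1$ which equal $1$ near $E_{k,i}$, satisfy \eqref{eqSmall}, and have $W^{1,pq}$ norm at most $2^{-k-i}$.

Let $v=\sum\phi_{k,i}$ and $u=e^{-v}$. Then $\cA(x,u,\nabla u)=0$ for
\[
\cA(x,t,\xi)=|\xi+t\nabla v(x)|^{p-2}(\xi+t\nabla v(x)),
\]
and \eqref{eqStructure} holds with $b=2|\nabla v|\in L^{pq}$. At points of $Z$, the function $v$ tends to infinity. At any other point its averages over small balls are bounded, by local finiteness and \eqref{eqTail}. Jensen's inequality then gives $Z(u)=Z$.
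\end{proof}

For the drift, we call $(z,c)$ an \emph{admissible pair} if $z\in W^{1,p}\loc(\R^N)$, $c\in L^{pq}(\R^N)$, $0\le z\le1$, $|\nabla z|\le c$, and
\begin{equation}\label{eqDrift}
\Delta_pz\le c|\nabla z|^{p-1}
\end{equation}
in the sense of distributions in $\R^N$.

\begin{proposition}\label{propPair}
Let $E\subset\frac12B$ be $(p,q)$-sparse, and let $\theta,\epsilon>0$. There is an admissible pair $(z,c)$ such that $z=1$ outside $B$, $\|c\|_{L^{pq}}\le\epsilon$, and $z\le\theta$ almost everywhere in an open set containing $E$.
\end{proposition}

The construction uses minima of supersolutions.

\begin{lemma}\label{lemMin}
If two functions satisfy \eqref{eqDrift} in an open set with the same $c$, then so does their minimum. If $(z_n,c_n)$ are admissible pairs and $\sum\int c_n^{pq}<\infty$, then $(\inf z_n,\sup c_n)$ is admissible.
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be a test function and let $\vartheta=\min\{k(z_2-z_1)^+,1\}$. Test the inequalities for $z_1$ and $z_2$ with $\varphi\vartheta$ and $\varphi(1-\vartheta)$ respectively, and add them. By monotonicity, the term containing $\nabla\vartheta$ is nonpositive and can be dropped. Letting $k\to\infty$ proves the first assertion.

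For the second one, note that $c_n\to0$ almost everywhere. At almost every point, the gradient of $\min\{z_1,\dots,z_n\}$ is either the same as at the previous step or equal to $\nabla z_n$. It is therefore eventually constant or tends to zero. These gradients are dominated by $\sup c_n\in L^{pq}$, so they converge in $L^{pq}$, and we can pass to the limit in \eqref{eqDrift}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propPair} for $q>1$]
We may assume $d>0$. Let $x_i$ and $\rho_i$ be as in \eqref{eqSparse}, and set
\[
e_i(y)=\frac1{|y-x_i|}\min\Big\{1,\frac{\rho_i}{|y-x_i|}\Big\}^\gamma,\qquad c=N\sup_ie_i .
\]
Since $pq<N<(1+\gamma)pq$, we have $\int e_i^{pq}=C\rho_i^d$. After multiplying the weights by a small constant, $\|c\|_{L^{pq}}\le\epsilon$. Let $\psi$ be the decreasing $C^1$ function given by $\psi(t)=1+\gamma(1-t)$ for $0\le t\le1$ and $\psi(t)=t^{-\gamma}$ for $t\ge1$.

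Given $i$ and $j$, we define an operation on continuous functions $z$ for which $(z,c)$ is admissible. Let $\rho=\min\{\rho_i,2^{-j}\}$, $R=2^{3-j}$, $m=\sup_{B(x_i;2R)}z$, and
\[
\Phi(y)=m\Big(1-\frac{\psi(|y-x_i|/\rho)-\psi(R/\rho)}{1+\gamma}\Big).
\]
Then $\Phi\ge0$, $|\nabla\Phi|\le e_i$, and
\[
\Delta_p\Phi=\frac{N-1}{|y-x_i|}\,\chi_{B(x_i;\rho)}|\nabla\Phi|^{p-1}\le c|\nabla\Phi|^{p-1}.
\]
The operation replaces $z$ by $\min\{z,\Phi\}$ in $B(x_i;2R)$. Nothing changes outside $B(x_i;R)$, where $\Phi\ge m$. By Lemma~\ref{lemMin}, the new function is again continuous and forms an admissible pair with $c$. In $B(x_i;R/2)$ it is at most $m(1-a(2^j\rho)^\gamma)$, where $a\in(0,1)$ depends only on $\gamma$.

Start from the constant $1$, and proceed as follows for $j=j_0,j_0+1,\dots$. Cover $E$ by finitely many balls $D$ of radius $2^{-j}$ centered in $E$. Whenever $2D$ contains some of the points $x_i$, choose one of largest weight and perform the operation with indices $i$ and $j$. Let $z_j$ be the function obtained at the end of step $j$. If $j_0$ is large, all changes take place in $B$.

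Fix $x\in E$ and let $M_j=\sup_{B_j(x)}z_j$. If $\varrho_j(x)>0$, the point chosen for a ball $D\ni x$ satisfies
\[
\rho_i\ge\varrho_j(x),\qquad B_j(x)\subset B(x_i;R/2),\qquad B(x_i;2R)\subset B_{j-5}(x).
\]
Thus, for every $j\ge j_0+5$,
\[
M_j\le\big(1-a\min\{1,2^j\varrho_j(x)\}^\gamma\big)M_{j-5}.
\]
The sequence $M_j$ is nonincreasing, and the series in \eqref{eqSparse} diverges along some residue class modulo $5$. Hence $M_j\to0$, and $z=\inf z_j$ is at most $\theta$ near $x$.

It remains to see that $(z,c)$ is admissible. Almost every $y$ differs from all the $x_i$ and satisfies $\sum_ie_i(y)^{pq}<\infty$. At almost every such point, an operation of step $j$ either leaves the gradient unchanged or replaces it by a vector of length at most $e_i(y)$, where $|y-x_i|<2^{3-j}$. Each index $i$ can occur in this way only finitely often. So $\nabla z_j(y)$ is eventually constant or tends to zero, and we conclude as in Lemma~\ref{lemMin}.
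\end{proof}

\begin{proof}[Proof of Proposition~\ref{propPair} for $q=1$]
Apply Lemma~\ref{lemPolar} to $\cL=\Delta_p$, with $\sum\int f_n\le\epsilon'$ for a small $\epsilon'$. Let $24r$ be the radius of $B$. Since $\int|\nabla h_n|^p\le\epsilon'$, the Poincar\'e inequality shows that $\inf_{B(x;r)}h_n$ is uniformly small for $x\in\frac12B$. The upper bound in \eqref{eqKM} then gives $\W^{2r}f_n\ge2a$ in $O_n$, where $a>0$ depends only on $N$ and $p$.

As $f_n$ is bounded, there is $t_n>0$ such that the radii below $t_n$ contribute at most $a$ to this potential. Partition $\frac34B$ into finitely many cells of diameter less than $t_n$, and move the mass of $f_n$ in each cell to one of its points. The resulting finite sum of Dirac masses $\mu_n$ satisfies $\mu_n(B(x;2t))\ge\int_{B(x;t)}f_n$ for $t\ge t_n$. Hence $\W^{4r}\mu_n\ge2^{-\gamma}a$ in $O_n$.

By the existence theory for measure data \cite{KM1}, there is a nonnegative $p$-superharmonic function $w_n$ with $-\Delta_pw_n=\mu_n$ in $B$ such that, for every $k>0$,
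\[
\min\{w_n,k\}\in W_0^{1,p}(B),\qquad\int|\nabla\min\{w_n,k\}|^p\le k\mu_n(B).
\]
It is $p$-harmonic away from the atoms. By \eqref{eqKM}, $w_n\ge a'$ in $O_n$, where $a'>0$ depends only on $N$ and $p$. Choose $m\ge1$ with $(1+a')^{-m}\le\theta$, and set
\[
z_n=(1+w_n)^{-m},\qquad c_n=p(m+1)\frac{|\nabla w_n|}{1+w_n},
\]
extended by $1$ and $0$ respectively outside $B$. Then $|\nabla z_n|\le c_n$. Summing the energy bound over dyadic levels gives $\int c_n^p\le Cm^p\mu_n(B)$.

Away from the atoms, the chain rule gives
\[
\Delta_pz_n=(p-1)(m+1)\frac{|\nabla w_n|}{1+w_n}|\nabla z_n|^{p-1}\le c_n|\nabla z_n|^{p-1}\quad\text{in }B .
\]
The inequality extends across the atoms, which have zero $W^{1,p}$ capacity. It extends across $\partial B$ by testing with $\varphi\min\{k(1-z_n),1\}$ and letting $k\to\infty$. Thus $(z_n,c_n)$ is admissible. By Lemma~\ref{lemMin}, the pair $(\inf z_n,\sup c_n)$ has the required properties when $\epsilon'$ is small.
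\end{proof}

\begin{proof}[Proof of the converse of Theorem~\ref{thmGeneral}\,{\rm(iii)}]
Let $Z$ be $(p,q)$-sparse. Apply Proposition~\ref{propPair} to $E_{k,i}$ in $B_{k,i}$ with $\theta=2^{-k}$. By the Poincar\'e inequality, we can choose the pairs $(z_{k,i},c_{k,i})$ so that $\sum\int c_{k,i}^{pq}<\infty$ and the functions $\phi_{k,i}=1-z_{k,i}$ satisfy \eqref{eqSmall}. By Lemma~\ref{lemMin},
\[
u=\inf_{k,i}\big(2^{-k}+(1-2^{-k})z_{k,i}\big)
\]
satisfies $-\Delta_pu+c|\nabla u|^{p-1}\ge0$ with $c=\sup c_{k,i}\in L^{pq}$. It is nontrivial in $\Omega$, since $\int(1-u)\le|\Omega|/2$ by \eqref{eqSmall}.

For every $k$ we have $u\le2^{1-k}$ almost everywhere near $Z$, so $Z\subset Z(u)$. On the other hand, for every $m$,
\[
u\ge2^{-m}\Big(1-\sum_{k\ge m}\sum_i\phi_{k,i}\Big).
\]
By \eqref{eqTail}, the averages of $u$ at any point $x\notin\Omega_m$ are at least $2^{-m-1}$. Hence $Z(u)=Z$.
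\end{proof}

\end{document}
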